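\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\PI}{\mathcal I}
\newcommand{\Tr}{\mathcal T}
\newcommand{\PaB}{\mathrm{PaB}}
\newcommand{\PEnd}{\mathcal{PE}\mathrm{nd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vac}{\mathbf 1}
\newcommand{\pa}{\partial}
\newcommand{\ze}{\zeta}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
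\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Conformal blocks and the parenthesized\\[2mm] braid operad: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}\textbf{Abstract}\end{center}

Moriwaki proved that the gluing and monodromy of conformal blocks of $C_1$-cofinite modules over a vertex operator algebra give a lax action of the parenthesized braid operad, and hence a unital pseudo-braided category. We give a short, self-contained proof. A single use of the Ward identity closes a first-order linear system on a finite truncation of a block. This system shows that gluing is a morphism of local systems wherever the inner configuration fits into a disc around the insertion point. Compatibility with all braids then follows at once, without generators or changes of coordinates. The same system gives the convergence domains and expansions attached to binary trees. No hypothesis on contragredient modules is needed.

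\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A point of the configuration space
\[
X_r=\{z\in\C^r\mid z_i\ne z_j\text{ for }i\ne j\}
\]
can be moved along a path, and one of its entries can be replaced by a small copy of another configuration. The \emph{parenthesized braid operad} $\PaB$ records these two operations up to homotopy. Its objects are binary trees, and its algebras are braided monoidal categories \cite{Fr}. The sheaves $\CB$ of conformal blocks of a vertex operator algebra $V$ have two matching operations: analytic continuation, and gluing by a sum over the states of an intermediate module.

Moriwaki \cite{Mo1} made this correspondence a theorem for the category $V\text{-mod}_{f.g.}$ of $C_1$-cofinite modules with finitely generated contragredients. To a tree $A$ he attached a domain $U_A\subset X_r$ and a space $\PI_A$ of \emph{parenthesized intertwining operators}, which are convergent series modelled on products of vertex operators of shape $A$. His theorem is the analytic input of \cite{Mo2} and is surveyed in \cite{Mo3}. We prove it in the following form. The terms are defined in Sections \ref{sec_pre} and \ref{sec_tree}.

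\begin{mainthm}
Let $V$ be a vertex operator algebra of CFT type, and let $\cC$ be any full subcategory of the category of $C_1$-cofinite $V$-modules. For modules in $\cC$ the following hold.
\begin{enumerate}
\item The sheaves $\CB$ are locally constant. For every non-empty tree $A$, series expansion is a natural isomorphism $\CB(U_A)\cong\PI_A$.
\item The sum over intermediate states converges absolutely and locally uniformly on $U_{A\circ_pB}$ and defines a map
\[
\circ_p:\CB(U_A)\otimes\CB(U_B)\longrightarrow\CB(U_{A\circ_pB}).
\]
Under \textup{(1)} it is the substitution of one series into the other.
\item The functors $\CB(U_A)$, analytic continuation and the maps $\circ_p$ form a lax $2$-morphism $\PaB\to\PEnd_\cC$, whose value on the empty tree is $\Hom_V(V,-)$. In particular, if $V\in\cC$, then $\cC$ is a unital pseudo-braided category.
\end{enumerate}
\end{mainthm}

For $\cC=V\text{-mod}_{f.g.}$ this is the main theorem of \cite[\S6.5]{Mo1}, together with the expansion and convergence theorems on which its formulation rests. We take only definitions from that paper. Its last section, on representability for rational $C_2$-cofinite $V$, is a separate result and is not treated here.

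\subsection*{0.1. One linear system}
Restrict a block to input vectors of degree at most $n$, and project its output to degrees at most $n$. Differentiation raises the input degree by one. If $n$ is large, one Ward identity lowers it again without needing any higher component of the output. So the truncated block satisfies a closed first-order system (Lemma \ref{lem_red}).

We state this with an auxiliary scale $\delta$ and use it three times. The choice $\delta=1$ gives local constancy. Taking $\delta$ to be the size of an inserted cluster gives the convergence of gluing, and taking it to be an edge coordinate gives the tree expansions. In \cite{Mo1} these steps go through the coherence of a $\mathcal D$-module, a Noetherian ring and scalar equations of higher order for each edge, and a lemma based on Baire's theorem.

\subsection*{0.2. Gluing as a morphism of local systems}
We glue germs of blocks, before any tree has been chosen, on the whole open set
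\begin{equation}\label{eq_Omega}
\Omega_p=\{(z,w)\in X_r\times X_s\mid |w_j|<|z_i-z_p|\text{ for all $j$ and all $i\neq p$}\}.
\end{equation}
The result is a morphism of local systems on $\Omega_p$. The operadic composite of two braids is, by definition, the image of a path in $\Omega_p$. Hence gluing respects all morphisms of $\PaB$, including the deletion of a strand. This replaces the separate treatment of associators, crossings and vacuum insertions by changes of tree coordinates in \cite[\S\S6.2--6.4]{Mo1}.

\subsection*{0.3. Earlier work}
Lowering degrees by $C_1$-cofiniteness goes back to Nahm \cite{Na} and Abe--Nagatomo \cite{AN}. Huang \cite{H1} used it, with a filtration by weight, to obtain regular singular equations for products of intertwining operators; see also \cite{HLZ,Mi}. Lemma \ref{lem_red} is a one-step form of his argument.

The idea of sewing formally in a parameter and then proving convergence by a differential equation is due to Tsuchiya--Ueno--Yamada \cite{TUY}. Our use of an integral grading and of a first-order system with parameters follows the $C_2$-cofinite theory of Gui and Gui--Zhang \cite{Gui,GZ}. The view of gluing as a map of local systems is familiar from modular functors \cite{BK}, and the lemmas in the appendix are classical.

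Huang \cite{H2} has also shown, by extending the theory of Huang--Lepowsky--Zhang, that all $C_1$-cofinite modules form a braided tensor category. His proof includes the observation that no cofiniteness is needed at infinity. So the removal of the hypothesis on contragredients is to be expected, and our contribution is the shorter argument. It uses no tensor product theory.

\medskip
Section \ref{sec_pre} fixes the definitions. Section \ref{sec_loc} derives the linear system, and Section \ref{sec_glue} constructs gluing and proves its associativity. Section \ref{sec_tree} translates the results into tree coordinates, and Section \ref{sec_main} proves the Main Theorem. Appendix \ref{sec_app} contains three elementary analytic lemmas.

\section{Preliminaries}\label{sec_pre}

This section introduces a grading on modules, writes the Ward identities in terms of test functions, and lists the conditions that define a lax $2$-morphism.

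\subsection{Modules and degrees}
Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra of CFT type, with vacuum $\vac$, conformal vector $\omega$ and $L(k)=\omega(k+1)$. The letter $a$ always denotes a vector of $V$ of weight $\Delta$.

As in \cite{Mo1}, a \emph{module} $M$ is the direct sum of finite-dimensional generalized $L(0)$-eigenspaces $M_{[h]}$, its weights $h$ lie in finitely many sets of the form $h_0+\Z_{\ge0}$, and some power of the nilpotent part of $L(0)$ vanishes on $M$. Put
\[
M^\vee=\bigoplus_hM_{[h]}^*,\qquad \overline M=\prod_hM_{[h]},
\]
and let $\pr_{[h]}$ be the projection to $M_{[h]}$. The module is \emph{$C_1$-cofinite} if the vectors $a(-1)m$ with $\Delta\ge1$ span a subspace of finite codimension. For example, $V$ is $C_1$-cofinite. From now on all modules are assumed to be $C_1$-cofinite; their contragredients are arbitrary.

If $h_0$ is the lowest weight of $M$ in its class modulo $\Z$, we give $M_{[h_0+n]}$ the \emph{degree} $n$. Let $D$ be the degree operator and $\pr_n$ the projection to degree $n$. Degrees add on tensor products, and each degree is finite-dimensional. We have
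\begin{equation}\label{eq_D}
q^Da(k)q^{-D}=q^{\Delta-k-1}a(k).
\end{equation}
Consequently $\Lambda=L(0)-D$ is a module endomorphism. The algebra $\C[\Lambda]$ is finite-dimensional, by our assumptions on weights and on the nilpotent part.

\subsection{Conformal blocks}
Let $\K$ be $\C$ or $\C((q))$. For $f\in\K(x)$ and $c\in\K$, set
\[
a[f]_c=\sum_kf_k\,a(k),\qquad\text{where } f(c+t)=\sum_kf_kt^k\in\K((t)).
\]
Define $a[f]_\infty$ in the same way from the expansion of $f$ in $\K((x^{-1}))$. The first operator acts on modules, and the second on their completions.

Fix $r\ge0$, \emph{inputs} $M_1,\dots,M_r$ and an \emph{output} $M_0$, and put $M=M_1\otimes\dots\otimes M_r$. A subscript $i$ indicates action on $M_i$, and $a[f]_{z_i}$ always acts on $M_i$. We regard a linear map $F:M_0^\vee\otimes M\to\K$ as an operator from $M$ to the completion of $M_0$, with matrix coefficients $\langle u,F(m)\rangle\in\K$.

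\begin{dfn}
Let $z_1,\dots,z_r\in\K$ be distinct. Such an $F$ is a \emph{Ward map at $z$} if
\begin{equation}\label{eq_W}
a[f]_\infty F=\sum_{i=1}^rF\,a[f]_{z_i}
\end{equation}
for all $a$ and all $f\in\K[x,(x-z_1)^{-1},\dots,(x-z_r)^{-1}]$. A \emph{conformal block} on an open set $U\subset X_r$ is a family $F(z)$ of Ward maps over $\C$, with matrix coefficients holomorphic on $U$, such that
\begin{equation}\label{eq_der}
\pa_iF=F\,L(-1)_i\qquad(1\le i\le r).
\end{equation}
Conformal blocks form a sheaf $\CB$ on $X_r$.
\end{dfn}

It is enough to impose \eqref{eq_W} for $f=x^k$ with $k\geq0$ and for $f=(x-z_i)^k$ with $k<0$. Each matrix coefficient of \eqref{eq_W} is a finite sum. Written out for all integer powers of the $x-z_i$, equations \eqref{eq_W} and \eqref{eq_der} are the defining relations of the $\mathcal D$-module in \cite[\S4.1]{Mo1}. So $\CB$ is the solution sheaf considered there.

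Taking $a=\omega$ and $f=1,x$ gives
\begin{equation}\label{eq_L}
L(-1)F=\sum_iF\,L(-1)_i,\qquad L(0)F=\sum_iF\,\bigl(L(0)_i+z_iL(-1)_i\bigr).
\end{equation}
By \eqref{eq_der}, a block on a connected set is determined by its value at one point. By \eqref{eq_der} and \eqref{eq_L}, it satisfies
\begin{equation}\label{eq_scale}
F(qz)=q^{L(0)}F(z)\,q^{-L(0)}
\end{equation}
under continuation in $q$ from $q=1$.

\begin{lem}\label{lem_slice}
Let $U\subset X_r$ be open and invariant under simultaneous translations, and fix $i$. Restriction identifies $\CB(U)$ with the holomorphic families of Ward maps on $U\cap\{z_i=0\}$ that satisfy \eqref{eq_der} for all indices other than $i$.
\end{lem}

\begin{proof}
By \eqref{eq_der} and \eqref{eq_L}, a block satisfies
\[
F(z)=e^{z_iL(-1)}F(z_1-z_i,\dots,z_r-z_i).
\]
Conversely, extend a family on the slice by this formula. Since $[L(-1),a[f]_\infty]=-a[f']_\infty$, we have $e^{cL(-1)}a[f]_\infty=a[f(x-c)]_\infty e^{cL(-1)}$. Thus the extension satisfies \eqref{eq_W}. It clearly satisfies \eqref{eq_der} for $j\neq i$. Finally, $\pa_iF=L(-1)F-\sum_{j\ne i}FL(-1)_j=FL(-1)_i$ by \eqref{eq_L}.
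\end{proof}

\begin{lem}\label{lem_low}
Evaluation at $0$ identifies $\CB(X_1)$ with $\Hom_V(M_1,M_0)$. The map $g\mapsto g(\vac)$ identifies $\Hom_V(V,M_0)$ with $\CB(X_0)$.
\end{lem}

\begin{proof}
A Ward map at $0\in X_1$ is a map $M_1\to\overline{M_0}$ commuting with all modes. As it commutes with $L(0)$, it takes values in $M_0$. Now apply Lemma \ref{lem_slice}.

For $r=0$, a block is a vector $m_0\in\overline{M_0}$ killed by all $a(k)$ with $k\ge0$. It lies in $M_0$, since $L(0)m_0=0$. The vector $g(\vac)$ is of this kind and determines $g$. Conversely, as in \cite{Li}, the map $b\mapsto b(-1)m_0$ is a homomorphism, because
\begin{align*}
(a(k)b)(-1)m_0&=\sum_{j\ge0}(-1)^j\binom kj\bigl(a(k-j)b(j-1)-(-1)^kb(k-1-j)a(j)\bigr)m_0\\
&=a(k)b(-1)m_0.\qedhere
\end{align*}
\end{proof}

\subsection{The operad and its lax actions}\label{sec_operad}
Let $\Tr_r$ be the set of planar binary trees with leaves labelled $1,\dots,r$, and let $\Tr_0=\{\emptyset\}$. The tree $A\circ_pB$ is obtained by grafting $B$ onto the leaf $p$ of $A$, or by deleting that leaf if $B=\emptyset$. The \emph{chamber} of $A\in\Tr_r$ is the convex set
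\[
C_A=\{z\in\R^r\mid z_i>z_j\text{ whenever leaf $i$ is to the left of leaf $j$}\}\subset X_r.
\]
For $(z,w)$ in the set $\Omega_p$ of \eqref{eq_Omega}, put
\[
z\circ_pw=(z_1,\dots,z_{p-1},\,z_p+w_1,\dots,z_p+w_s,\,z_{p+1},\dots,z_r)\in X_{r+s-1}.
\]
The set $\Omega_p\cap(C_A\times C_B)$ is non-empty, and is convex because each $z_i-z_p$ has constant sign on $C_A$. The map $\circ_p$ sends it into $C_{A\circ_pB}$.

The groupoid $\PaB(r)$ has object set $\Tr_r$. A morphism $A\to A'$ is a homotopy class of paths in $X_r$ from $C_A$ to $C_{A'}$. Operadic composition is cabling: $\gamma\circ_p\mu$ is represented by
\begin{equation}\label{eq_cable}
t\longmapsto\gamma(t)\circ_p\varepsilon\mu(t),
\end{equation}
where $\varepsilon>0$ is so small that $(\gamma(t),\varepsilon\mu(t))\in\Omega_p$ for all $t$. If morphisms are replaced by their linear spans, as in \cite{Mo1}, everything below extends linearly.

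The $2$-operad $\PEnd_\cC$ consists in arity $r$ of the functors $(\cC^{\mathrm{op}})^r\times\cC\to\mathrm{Vect}_\C$, composed by coends. By the universal property of a coend, a \emph{lax $2$-morphism} $\PaB\to\PEnd_\cC$ in the sense of \cite[\S2.3]{Mo1} amounts to the following data:
\begin{itemize}
\item functors $\Hom_A(M_1,\dots,M_r;M_0)$ for $A\in\Tr_r$;
\item natural isomorphisms $\rho(\gamma):\Hom_A\to\Hom_{A'}$, functorial in $\gamma:A\to A'$;
\item maps $\circ_p:\Hom_A(\dots,W,\dots;M_0)\otimes\Hom_B(\dots;W)\to\Hom_{A\circ_pB}(\dots;M_0)$, natural in the variables other than $W$.
\end{itemize}
They must satisfy these conditions:
\begin{enumerate}
\item[(P1)] $(Fg_p)\circ_pG=F\circ_p(gG)$ for every homomorphism $g$ of intermediate modules.
\item[(P2)] $\rho(\gamma)F\circ_p\rho(\mu)G=\rho(\gamma\circ_p\mu)(F\circ_pG)$.
\item[(P3)] The maps $\circ_p$ obey both associativity laws of an operad.
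\item[(P4)] For the one-leaf tree, $\Hom_A=\Hom_\cC$, and composition with its elements is given by functoriality.
\item[(P5)] All the data are equivariant under relabelling of leaves.
\end{enumerate}
If moreover $\Hom_\emptyset$ is represented by an object of $\cC$, the structure is a \emph{unital pseudo-braided category}. This is the unital version of a notion of Soibelman \cite{So}.

\section{Truncated blocks and local constancy}\label{sec_loc}

We now derive the linear system. This is the only point at which $C_1$-cofiniteness is used.

\subsection{The reduction lemma}
Let $M^{\le n}$ be the part of $M$ of degree at most $n$, and let $\pi_n$ be the projection to $M_0^{\le n}$. The space $E_n=\Hom(M^{\le n},M_0^{\le n})$ is finite-dimensional. The \emph{truncation} of an operator $F$ is
\[
[F]_n=\pi_nF|_{M^{\le n}}\in E_n\otimes\K.
\]
Every matrix coefficient of $F$ is determined by $[F]_n$ for large $n$.

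\begin{lem}\label{lem_red}
For every sufficiently large $n$ and every $i$, there is an $\End(E_n)$-valued polynomial $P_i$ in the quantities
\[
\delta,\qquad z_j,\qquad \frac{\delta}{z_j-z_k}\quad(j\neq k)
\]
such that
\[
[F\delta^DL(-1)_i]_n=P_i\,[F\delta^D]_n
\]
for all $z$, all Ward maps $F$ at $z$ and all $\delta\in\K^\times$.
\end{lem}

\begin{proof}
Write $\widetilde F=F\delta^D$. Equation \eqref{eq_W} for $f=(x-z_j)^{-1}$, combined with \eqref{eq_D}, reads
\begin{equation}\label{eq_red}
\widetilde F(a(-1)_jm)=\delta^\Delta\sum_{l\ge0}z_j^l\,a(-l-1)\widetilde F(m)
+\sum_{k\ne j}\sum_{l\ge0}\Bigl(\frac{\delta}{z_j-z_k}\Bigr)^{l+1}\widetilde F(a(l)_km).
\end{equation}
A vector of large degree in $M$ is a sum of tensors that each have a factor of large degree. So for large $n$, the degree $n+1$ part of $M$ is spanned by vectors $a(-1)_jm$ with $\Delta\ge1$ and $\deg m=n+1-\Delta$.

Take a homogeneous basis of $M^{\le n}$. For each basis vector $b$, either $L(-1)_ib\in M^{\le n}$ and there is nothing to do, or $L(-1)_ib$ is a fixed linear combination of such vectors $a(-1)_jm$. In the second case apply $\pi_n$ to \eqref{eq_red}. On the right, $m$ and $a(l)_km$ have degree at most $n$. The operator $a(-l-1)$ raises degree by $\Delta+l$, so $\pi_na(-l-1)$ factors through $\pi_n$ and vanishes for large $l$. The right side is therefore a linear function of $[\widetilde F]_n$, with coefficients of the stated form.
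\end{proof}

\subsection{Local constancy}

\begin{prop}\label{prop_loc}
The sheaf $\CB$ is locally constant.
\end{prop}

\begin{proof}
By \eqref{eq_der} and Lemma \ref{lem_red} with $\delta=1$, every block satisfies
\begin{equation}\label{eq_pfaff}
\pa_i[F]_n=P_i(z)\,[F]_n\qquad(1\le i\le r)
\end{equation}
for large $n$, with $P_i$ holomorphic on $X_r$. Let $U\subset X_r$ be convex and open, and let $F$ be a block near a point of $U$. By Lemma \ref{lem_convex}, each $[F]_n$ extends to $U$, and hence so does each matrix coefficient. Relations \eqref{eq_W} and \eqref{eq_der} persist by the identity theorem. Thus $\CB(U)$ maps bijectively to every stalk over $U$.
\end{proof}

\begin{rem}
If $M_0^\vee$ is finitely generated, then $\CB$ has finite rank. We do not need this, but the proof is brief. Take $n$ large, so that in particular $(M_0^{\le n})^*$ generates $M_0^\vee$, and let $F$ be a Ward map with $[F]_n=0$. Induction on the input degree in \eqref{eq_red} gives $\pi_nF=0$. Then $\pi_na(k)F=0$ for all $k$: use degrees if $k<0$, and \eqref{eq_W} with $f=x^k$ if $k\geq0$. A module is spanned by single modes applied to its generators \cite[Proposition 4.5.6]{LL}, and modes on $M_0^\vee$ are finite combinations of transposed modes. Hence $F=0$, and the rank is at most $\dim E_n$.
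\end{rem}

\section{Gluing of conformal blocks}\label{sec_glue}

We first glue Ward maps formally, with a parameter $q$ that scales the inner configuration. We then prove convergence, and deduce flatness and associativity.

\subsection{Formal gluing}
Let $F$ be a Ward map at $z\in X_r$ whose $p$-th input is $W$, and let $G$ be a Ward map at $w\in X_s$ with output $W$. Here $r\ge1$ and $s\ge0$. Call the remaining inputs of $F$ \emph{outer} and the inputs of $G$ \emph{inner}. For homogeneous tensors $m'$ of outer vectors and $m''$ of inner vectors, define
\begin{equation}\label{eq_H}
H(m'\otimes m'')=F\bigl(m'\otimes q^DGq^{-D}m''\bigr)=\sum_{n\ge0}q^{n-\deg m''}F\bigl(m'\otimes\pr_nG(m'')\bigr).
\end{equation}
The matrix coefficients of $H$ lie in $\C((q))$.

\begin{lem}\label{lem_formal}
$H$ is a Ward map over $\C((q))$ at $y=z\circ_pqw$.
\end{lem}

\begin{proof}
Let $f$ be $x^k$ with $k\ge0$, or $(x-y_l)^k$ with $k<0$. Put $g(\xi)=f(z_p+q\xi)$, and expand $f(x)$ and $g(\xi)$ in powers of $q$. There are two cases.
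\begin{itemize}
\item If $f$ is a polynomial or $l$ is outer, then $f$ does not involve $q$, and
\[
f(z_p+t)=\sum_{j\ge0}c_jt^j,\qquad g(\xi)=\sum_{j\ge0}c_jq^j\xi^j\qquad(c_j\in\C).
\]
\item If $l$ is inner, then $y_l=z_p+qw_l$, and
\[
f(z_p+t)=\sum_{j\ge0}\binom kj(-qw_l)^jt^{k-j},\qquad g(\xi)=q^k(\xi-w_l)^k.
\]
\end{itemize}
In both cases, each $q$-coefficient of $f$ has its finite poles among the $z_i$, and each $q$-coefficient of $g$ has its finite poles among the $w_j$. So the Ward identities of $F$ and $G$ apply to $f$ and $g$ coefficientwise.

In both cases, too, the expansion of $g$ at $\infty$ is the displayed expansion of $f$ at $z_p$ with $t=q\xi$. Also $g(w_j+\xi)=f(y_j+q\xi)$ for inner $j$. With $a[f]_{z_p}$ defined by the displayed expansion, \eqref{eq_D} therefore gives
\begin{equation}\label{eq_neck}
a[f]_{z_p}\,q^D=q^{1-\Delta}q^D\,a[g]_\infty,\qquad
q^{1-\Delta}\,a[g]_{w_j}\,q^{-D}=q^{-D}\,a[f]_{y_j}.
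\end{equation}
The first is an identity of maps $\overline W\to W((q))$. Each power of $q$ in it receives finitely many terms, since degrees are non-negative.

Put $m=m'\otimes m''$. The Ward identity of $F$ gives
\[
a[f]_\infty H(m)=\sum_{i\text{ outer}}H(a[f]_{y_i}m)+F\bigl(m'\otimes a[f]_{z_p}q^DGq^{-D}m''\bigr).
\]
Apply to the last term the first identity in \eqref{eq_neck}, then the Ward identity of $G$, and then the second identity in \eqref{eq_neck}. It becomes $\sum_{j\text{ inner}}H(a[f]_{y_j}m)$.
\end{proof}

\subsection{Convergence and flatness}

\begin{prop}\label{prop_conv}
Suppose that $z$, $w$ and the matrix coefficients of $F$ and $G$ depend continuously on a point of a compact space $T$. Let $R>0$ be such that $(z,Rw)\in\Omega_p$ on $T$. Then, for all $u$, $m'$ and $m''$,
\[
\sum_{n\ge0}R^n\sup_T\bigl|\langle u,F(m'\otimes\pr_nG(m''))\rangle\bigr|<\infty.
\]
For complex $q$ with $0<|q|\le R$, the sum $H(q)$ of \eqref{eq_H} is a Ward map at $z\circ_pqw$.
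\end{prop}

\begin{proof}
For $\varphi$ in the finite-dimensional algebra $\C[\Lambda]\subset\End_V(W)$, the map $\varphi G$ is again a Ward map. Let $H_\varphi$ be its formal gluing with $F$, and put $\widetilde H_\varphi=H_\varphi q^D$. Then
\[
\widetilde H_\varphi(m'\otimes m'')=F\bigl(q^Dm'\otimes q^D\varphi G(m'')\bigr)
\]
is a power series in $q$. Differentiate, write $D=L(0)-\Lambda$ on $W$, and use \eqref{eq_L} for $\varphi G$. This gives
\[
q\pa_q\widetilde H_\varphi=\widetilde H_\varphi\Bigl(\sum_{i\text{ outer}}D_i+\sum_{j\text{ inner}}\bigl(L(0)_j+w_jL(-1)_j\bigr)\Bigr)-\widetilde H_{\Lambda\varphi}.
\]
The operators $D_i$ and $L(0)_j$ preserve degrees. By Lemma \ref{lem_formal}, we may apply Lemma \ref{lem_red} with $\delta=q$ to the terms containing $L(-1)_j$.

Fix a large $n$, and let $\Phi$ be the vector of truncations $[\widetilde H_\varphi]_n$, with $\varphi$ running over a basis of $\C[\Lambda]$. We obtain $q\pa_q\Phi=P(q)\Phi$, where the entries of $P$ are polynomials in $q,z,w$ and the quantities $q/(y_j-y_k)$. Up to sign, the latter are of three kinds:
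\[
\frac{q}{z_i-z_{i'}},\qquad \frac1{w_j-w_{j'}},\qquad \frac{q}{z_i-z_p-qw_j}\quad(i\ne p).
\]
By compactness, they are holomorphic in $q$ and bounded on a disc of radius greater than $R$, uniformly on $T$. Cauchy's estimate and Lemma \ref{lem_frob} now give the first assertion.

Each matrix coefficient of \eqref{eq_W} for $H$ is a finite relation whose coefficients are rational in $q$, with no pole in $0<|q|\le R$. So it remains true after summation.
\end{proof}

The projections of $W$ onto its finitely many classes of weights modulo $\Z$ are module endomorphisms. Applying the proposition to $G$ composed with each of them shows that, for $(z,w)\in\Omega_p$, the sum
\begin{equation}\label{eq_glue}
(F\circ_pG)(m'\otimes m'')=\sum_{h\in\C}F\bigl(m'\otimes\pr_{[h]}G(m'')\bigr)
\end{equation}
converges absolutely, and uniformly in compact families. It equals $H(1)$. This is the \emph{sum over intermediate states}.

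\begin{cor}\label{cor_flat}
Let $F$ and $G$ be germs of blocks at $z^0$ and $w^0$, where $(z^0,w^0)\in\Omega_p$. There is a unique germ $F\circ_pG$ of a block at $z^0\circ_pw^0$ such that
\[
(F\circ_pG)(z\circ_pw)=F(z)\circ_pG(w)
\]
for $(z,w)$ near $(z^0,w^0)$. In particular, gluing commutes with analytic continuation along every path in $\Omega_p$.
\end{cor}

\begin{proof}
Call the right side $J(z,w)$. By Proposition \ref{prop_conv} it is a holomorphic family of Ward maps, and it may be differentiated term by term. For outer $i$ and inner $j$, equations \eqref{eq_der} and \eqref{eq_L} give
\[
\pa_{z_i}J=JL(-1)_i,\qquad \pa_{w_j}J=JL(-1)_j,\qquad \pa_{z_p}J=\sum_{j\text{ inner}}JL(-1)_j.
\]
Hence $J$ is killed by $\pa_{z_p}-\sum_j\pa_{w_j}$. This vector spans the kernel of the linear surjection $(z,w)\mapsto z\circ_pw$. So $J$ is locally a function of $z\circ_pw$, and this function satisfies \eqref{eq_der}.

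The defining formula holds on a neighbourhood of $(z^0,w^0)$. Thus the glued germs along a path in $\Omega_p$ are continuations of one another.
\end{proof}

Since $C_A$ is convex, the space $\CB(C_A)$ of sections over $C_A$ is identified with the stalk at each of its points. Since $\Omega_p\cap(C_A\times C_B)$ is convex, Corollary \ref{cor_flat} gives a map
\begin{equation}\label{eq_chamber}
\circ_p:\CB(C_A)\otimes\CB(C_B)\longrightarrow\CB(C_{A\circ_pB}),
\end{equation}
which can be computed at any point of that set.

\subsection{Associativity}

\begin{prop}\label{prop_ass}
Let $F,G,G'$ be Ward maps at $z,w,w'$. Insert $G$ into the input $p$ of $F$, and insert $G'$ into an input $p'$ of $F\circ_pG$, which may be outer or inner. If $(z,2w)\in\Omega_p$ and $w'$ is sufficiently small, the result does not depend on which insertion is made first.
\end{prop}

\begin{proof}
For small $w'$ all the gluings are defined. Fix a vector of $M_0^\vee$ and homogeneous input vectors. Let $c_{nk}$ be the matrix coefficient of the composite with $\pr_n$ placed after $G$ and $\pr_k$ placed after $G'$. The two results are $\sum_k\sum_nc_{nk}$ and $\sum_n\sum_kc_{nk}$, so it suffices to prove that the double series converges absolutely.

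By Proposition \ref{prop_conv}, the maps $H(q)$ with $|q|=2$ form a continuous family of Ward maps. For small $w'$ we have $(z\circ_pqw,4w')\in\Omega_{p'}$ on this circle. Apply the proposition again, to this family and $G'$, with $R=4$. We get a constant $C$ such that
\[
\Bigl|\sum_nq^{n-d_k}c_{nk}\Bigr|\le C\,4^{-k}\qquad(|q|=2,\ k\geq 0).
\]
Here $d_k$ is the total degree of the input of $G$. It equals a constant $d$ if $p'$ is outer, and has the form $d+k$ if $p'$ is inner. Cauchy's estimate gives $|c_{nk}|\le C\,2^{d-n-k}$.
\end{proof}

\section{Tree coordinates and expansions}\label{sec_tree}

The previous section uses only the order of the leaves of a tree. We now bring in the domains and series of \cite[\S3 and \S5.1]{Mo1}, and express blocks and gluing in these terms.

\subsection{The domains}
For $r\le1$ put $U_A=X_r$, and for $r=1$ put $z_A=z_1$. Now let $r\ge2$ and $A\in\Tr_r$, drawn with its root at the top. Write $b(v)$ for the rightmost leaf at or below a vertex $v$. If $v$ has left and right children $v'$ and $v''$, put
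\[
x_v=z_{b(v')}-z_{b(v'')}.
\]
For the root $v$, put $x_A=x_v$ and $z_A=z_{b(v)}$. For an internal edge $e$, let $\ze_e$ be the quotient of $x_v$ at its lower end by $x_v$ at its upper end.

Then $x_v$ is $x_A$ times the product of the $\ze_e$ on the path from the root to $v$. Also $z_i-z_A$ is the sum of the $x_v$ over those $v$ whose left subtree contains $i$. So $(z_A,x_A,\ze)$ are coordinates. If leaf $i$ is to the left of leaf $j$, and $v$ is their lowest common ancestor, then
\begin{equation}\label{eq_unit}
z_i-z_j=x_v\,g_{ij}(\ze),\qquad g_{ij}\in\Z[\ze],\quad g_{ij}(0)=1.
\end{equation}

Call an open polydisc centred at $\ze=0$ \emph{admissible} if no $g_{ij}$ vanishes at a point of it with all $\ze_e\ne0$. Small polydiscs are admissible. Let $\D_A$ be the union of the admissible polydiscs, and let $\D_A^\times$ be its subset where all $\ze_e\neq0$. The coordinates identify $\C\times\C^\times\times\D_A^\times$ with an open subset of $X_r$. The domain $U_A$ is the part of this subset where none of $x_A,\ze_e$ lies in $\R_{\le0}$.

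\begin{lem}\label{lem_dom}
The set $U_A$ is connected and simply connected, and $U_A\cap C_A$ is non-empty and connected. Hence $\CB(U_A)=\CB(C_A)$ canonically.
\end{lem}

\begin{proof}
We may assume $r\geq2$. The set $Y=\{(\log|\ze_e|)_e\mid\ze\in\D_A^\times\}$ is a union of translates of the negative orthant. Any compact subset of $Y$ can be slid within $Y$, in the direction $-(1,\dots,1)$, into one of these orthants. So $Y$ is connected and simply connected. In logarithmic coordinates, $U_A$ is the product of $Y$ and a convex set.

On $C_A$ all $x_v$ are positive. So $U_A\cap C_A$ lies in the subset of $U_A$ where $z_A$ is real and $x_A$ and all $\ze_e$ are positive. This subset is $\R\times\R_{>0}\times Y$, which is connected. On it the $g_{ij}$ are real and non-zero, and they are positive near $\ze=0$. Hence they are positive throughout, and the subset equals $U_A\cap C_A$ by \eqref{eq_unit}.
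\end{proof}

\subsection{Expansion of blocks}
Let $T_A^\conv$ be the space of finite sums of series
\[
x_A^\alpha(\log x_A)^k\prod_e\ze_e^{\alpha_e}(\log\ze_e)^{k_e}\cdot f(\ze),
\]
where $\alpha,\alpha_e\in\C$, $k,k_e\in\Z_{\ge0}$, and the power series $f$ converges on $\D_A$. For $r=1$ put $T_A^\conv=\C$. With principal branches, such a series defines a function on $U_A$. The function determines the series, since powers that are distinct modulo $\Z$, multiplied by powers of logarithms, are linearly independent over single-valued functions.

A \emph{parenthesized intertwining operator} is a linear map $M_0^\vee\otimes M\to T_A^\conv$ that satisfies \eqref{eq_W} on the slice $z_A=0$, and satisfies \eqref{eq_der} for every leaf but the rightmost. Rational coefficients are here replaced by their expansions at $\ze=0$. These maps form the space $\PI_A$. By \eqref{eq_L}, the coefficient of each monomial has a single weight if the inputs do. So one may equally regard these maps as series with coefficients in $M_0$, as is done in \cite{Mo1}.

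\begin{prop}\label{prop_exp}
For $r\geq1$, restriction to $z_A=0$ is a natural isomorphism $\CB(U_A)\to\PI_A$.
\end{prop}

\begin{proof}
An identity between the series above holds if and only if it holds for their sums near $\ze=0$. So, by Lemma \ref{lem_slice}, we need only show that the matrix coefficients of a block $F$ on $z_A=0$ lie in $T_A^\conv$. We may assume $r\geq2$, and by \eqref{eq_scale} we may also set $x_A=1$.

By Proposition \ref{prop_loc}, $F$ continues to the universal cover of $\D_A^\times$. Fix a large $n$. As $F$ varies, the truncations $[F]_n$ form a space that is stable under monodromy, and is finite-dimensional by \eqref{eq_pfaff}.

Let $e$ be an internal edge with lower end $v$. Then $\ze_e\pa_{\ze_e}=\sum_l(z_l-z_{b(v)})\pa_l$, where $l$ runs over the leaves below $v$. Therefore
\[
\ze_e\pa_{\ze_e}(F\ze_e^D)=F\ze_e^D\Bigl(D+\sum_l\frac{z_l-z_{b(v)}}{\ze_e}L(-1)_l\Bigr).
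\]
By Lemma \ref{lem_red} with $\delta=\ze_e$, the truncation $\Phi=[F\ze_e^D]_n$ satisfies a linear system $\ze_e\pa_{\ze_e}\Phi=P\Phi$.

Each $z_l-z_{b(v)}$ is divisible by $\ze_e$, and by \eqref{eq_unit} each $z_j-z_k$ vanishes to order at most one along $\ze_e=0$. Hence, for small $\varepsilon$, the matrix $P$ is bounded on the set where $0<|\ze_e|\le\varepsilon$ and all other $|\ze_{e'}|=\varepsilon$. Gr\"onwall's inequality along rays then bounds $\Phi$, and so $[F]_n$, by a constant times a power of $|\ze_e|$. The bound is uniform when all arguments lie in $[0,2\pi]$. Lemma \ref{lem_nilsson} completes the proof.
\end{proof}

\subsection{Gluing in tree coordinates}
Let $A\in\Tr_r$ and $B\in\Tr_s$. For $s\geq1$, write each $y\in U_{A\circ_pB}$ as $z\circ_pw$, with $w$ normalized to vanish at the rightmost leaf of $B$.

\begin{prop}\label{prop_tree}
For $F\in\CB(U_A)$ and $G\in\CB(U_B)$, the sum \eqref{eq_glue} converges absolutely and locally uniformly on $U_{A\circ_pB}$ to the block $F\circ_pG$ of \eqref{eq_chamber}. Branches are fixed by continuation from $U_{A\circ_pB}\cap C_{A\circ_pB}$. The expansion of $F\circ_pG$ is obtained by substituting the expansion of $G$ into the $p$-th input of the expansion of $F$.
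\end{prop}

\begin{proof}
If $r=1$ or $s\le1$, Lemma \ref{lem_low} shows that each matrix coefficient of \eqref{eq_glue} is a finite sum. The operation is then composition with a homomorphism or, for $s=0$, insertion of the vector $G$. So let $r,s\ge2$.

The internal vertices of $A\circ_pB$ are those of $A$ and those of $B$, and $x_v(y)$ equals $x_v(z)$ or $x_v(w)$ accordingly. There is one new internal edge $e$. Multiplying $\ze_e$ by $q$ replaces $(z,w)$ by $(z,qw)$, and for $0<|q|\le1$ this preserves $\D_{A\circ_pB}^\times$. Thus $z_p+qw_j\ne z_i$ for all such $q$ and all $i\neq p$. Also $z_p\ne z_i$, since both are entries of $y$. Hence $(z,w)\in\Omega_p$.

We therefore have a map $y\mapsto(z,w)$ from the simply connected set $U_{A\circ_pB}$ to $\Omega_p$. It sends points of $C_{A\circ_pB}$ into $C_A\times C_B$. The first assertion now follows from Proposition \ref{prop_conv} and Corollary \ref{cor_flat}.

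Now set $z_A=0$. The $h$-th term of \eqref{eq_glue} is a finite sum of products of matrix coefficients of $F$ and $G$. Its expansion is the $h$-th term of the formal substitution. By \eqref{eq_scale}, the dependence on $\ze_e$ is given by
\[
G(qw)=q^\Lambda\,q^DG(w)\,q^{-L(0)}.
\]
Here $q^\Lambda$ is a finite sum of terms $q^\alpha(\log q)^k\varphi$ with $\varphi\in\C[\Lambda]$. Apply Proposition \ref{prop_conv} to each $\varphi G$. It shows that \eqref{eq_glue}, ordered by powers of $\ze_e$, is a finite sum of terms $\ze_e^\alpha(\log\ze_e)^k$ times convergent power series in $\ze_e$. By uniqueness, this is the expansion of $F\circ_pG$ in $\ze_e$. Expanding its coefficients in the other variables gives the second assertion.
\end{proof}

\section{The pseudo-braided category of conformal blocks}\label{sec_main}

It remains to assemble the data of \S\ref{sec_operad} and check the five conditions.

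\subsection{Definition of the action}
Using Lemma \ref{lem_dom}, put
\[
\Hom_A(M_1,\dots,M_r;M_0)=\CB(U_A)=\CB(C_A).
\]
Module homomorphisms act by composition. For $\gamma:A\to A'$, let $\rho(\gamma)$ be analytic continuation along $\gamma$. By Proposition \ref{prop_loc}, it is well defined and functorial in $\gamma$, and it is natural in the modules. The maps $\circ_p$ are those of \eqref{eq_chamber}. Since the base points may be taken in $U_A\cap C_A$, Propositions \ref{prop_exp} and \ref{prop_tree} identify these data with those of \cite{Mo1}.

\subsection{Proof of the Main Theorem}
Part (1) consists of Propositions \ref{prop_loc} and \ref{prop_exp}, and part (2) is Proposition \ref{prop_tree}. We prove (3).

Homomorphisms commute with the projections $\pr_{[h]}$. So (P1), and the naturality of $\circ_p$, hold term by term in \eqref{eq_glue}.

For (P2), choose $\varepsilon$ as in \eqref{eq_cable}. The path $\varepsilon\mu$ represents the same morphism as $\mu$, and $(\gamma,\varepsilon\mu)$ is a path in $\Omega_p$ whose image represents $\gamma\circ_p\mu$. By Corollary \ref{cor_flat}, gluing commutes with continuation along this path. This is (P2), for all $s\geq0$.

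For (P3), choose $z,w,w'$ in the three chambers, scaling first $w$ and then $w'$ so that Proposition \ref{prop_ass} applies. The two composites then have the same value at one point of their chamber, so they are equal.

For (P4), use Lemma \ref{lem_low}. If $G$ corresponds to a homomorphism $g$, evaluating \eqref{eq_glue} at $w=0$ gives $Fg_p$. If $F$ corresponds to $g$, evaluating at $z=0$ gives $gG$.

For (P5), note that no construction above uses the names of the leaves. So relabelling induces canonical isomorphisms compatible with $\rho$ and $\circ_p$. The symmetric group acts freely on $\Tr_r$, so these isomorphisms become equalities once the spaces are transported from one tree in each orbit.

Finally, $\Hom_\emptyset=\Hom_V(V,-)$ by Lemma \ref{lem_low}. Since $V$ is $C_1$-cofinite, it lies in $V\text{-mod}_{f.g.}$ exactly when $V^\vee$ is finitely generated. This is the condition under which the unit is obtained in \cite{Mo1}. \qed

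\appendix
\section{Three analytic lemmas}\label{sec_app}

These facts belong to the classical theory of linear differential equations; compare \cite{De}. We include their proofs. No integrability of the systems is assumed.

\begin{lem}\label{lem_convex}
Let $P_1,\dots,P_r$ be holomorphic matrix functions on a convex open set $U\subset\C^r$. A holomorphic solution of the system $\pa_i\Phi=P_i\Phi$ near $z^0\in U$ extends holomorphically to $U$.
\end{lem}

\begin{proof}
On the segment from $z^0$ to $z$, solve the linear ordinary differential equation $d\Phi/dt=\sum_i(z_i-z_i^0)P_i\Phi$ with initial value $\Phi(z^0)$. The value at the endpoint is holomorphic in $z$, and it agrees with the given solution near $z^0$.
\end{proof}

\begin{lem}\label{lem_frob}
Let $\Phi=\sum_{n\ge0}\Phi_nq^n$ and $P=\sum_{n\ge0}P_nq^n$ be formal series whose coefficients are bounded vector and matrix functions on a set $T$, with supremum norms. If $q\pa_q\Phi=P\Phi$ and $\beta=\sum_n\|P_n\|R^n<\infty$, then $\sum_n\|\Phi_n\|R^n<\infty$.
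\end{lem}

\begin{proof}
Put $\sigma_N=\sum_{n\le N}\|\Phi_n\|R^n$, and fix an integer $n_0>2\beta$. Summing the equations $n\Phi_n=\sum_{k\le n}P_{n-k}\Phi_k$ over $n_0<n\le N$ gives
\[
\sigma_N-\sigma_{n_0}\le\frac{\beta}{n_0}\,\sigma_N\le\frac12\,\sigma_N.
\]
Hence $\sigma_N\le2\sigma_{n_0}$ for all $N$.
\end{proof}

\begin{lem}\label{lem_nilsson}
Let $\D$ be a union of open polydiscs centred at $0$, and let $\D^\times$ be its subset where all coordinates $\ze_e$ are non-zero. Let $S$ be a finite-dimensional space of vector-valued holomorphic functions on the universal cover of $\D^\times$, stable under monodromy. Suppose that, for some small $\varepsilon$ and for each $e$, every element of $S$ is bounded by a constant times a power of $|\ze_e|$ on the set
\[
0<|\ze_e|\le\varepsilon,\qquad|\ze_{e'}|=\varepsilon\quad(e'\ne e),\qquad\text{all arguments in }[0,2\pi].
\]
Then each component of an element of $S$ is a finite sum of terms $\prod_e\ze_e^{\alpha_e}(\log\ze_e)^{k_e}f(\ze)$, where $f$ is a power series convergent on $\D$.
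\end{lem}

\begin{proof}
Let $\Psi$ be a matrix whose columns form a basis of $S$. Turning $\ze_e$ once around $0$ multiplies $\Psi$ on the right by an invertible matrix, and these matrices commute. Write them as $\exp(2\pi i\Gamma_e)$ with commuting $\Gamma_e$. Then $\Theta=\Psi\prod_e\ze_e^{-\Gamma_e}$ is single-valued on the connected Reinhardt domain $\D^\times$. So it has a Laurent expansion that converges absolutely there.

The matrix $\Theta$ obeys bounds of the same kind as $\Psi$. Apply Cauchy's estimate on the torus with radii $|\ze_{e'}|=\varepsilon$ for $e'\ne e$, and let $|\ze_e|\to0$. It shows that the exponents of $\ze_e$ in $\Theta$ are bounded below. This holds for every $e$, so $\Theta$ is a monomial times a power series convergent on $\D$. The claim follows from $\Psi=\Theta\prod_e\ze_e^{\Gamma_e}$.
\end{proof}

\end{document}
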